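\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\npar}[1]{\medskip\par\noindent\refstepcounter{theorem}{\bf\thetheorem.\ #1}\ }

\newcommand{\comack}{\mathsf{M}^c_k}
\newcommand{\per}{\mathsf{perm}_k}
\newcommand{\un}{{\bf 1}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\To}{\longrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\rad}{rad}

\begin{document}
\centerline{\Large\bf Polynomial growth of cohomological}
\vspace{.2cm}
\centerline{\Large\bf Mackey functors: a short proof}
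\vspace{1cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\footnotesize\noindent{\bf Abstract:} Bouc has determined the finite groups whose finitely generated cohomological Mackey functors over a field of characteristic $p$ all have polynomial growth: their Sylow $p$-subgroups are cyclic, or $p=2$ and these subgroups have sectional rank~2. We give a short proof of this theorem, starting from Yoshida's description of cohomological Mackey functors. It requires no explicit projective resolution and no Poincar\'e series.\medskip\par
\noindent{\bf AMS Subject Classification:} 16P90, 18G10, 18G15, 20J05.\par
\noindent{\bf Keywords:} Mackey functor, permutation module, growth, poco group.\par}

\section{Introduction}

Throughout, $k$ is a field of characteristic $p>0$, groups are finite, and modules and Mackey functors are finitely generated. Following Bouc, we call $G$ a {\em poco group} if each cohomological Mackey functor for $G$ over $k$ admits a projective resolution of polynomial growth. A {\em section} of $G$ is a pair $(B,A)$ with $A\trianglelefteq B\leq G$, or the corresponding group $B/A$. The {\em sectional rank} of a $p$-group is the largest rank of its elementary abelian sections. Our aim is a simpler proof of the main result of~\cite{bouc}:

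\begin{theorem}[Bouc]\label{main}
For a finite group $G$ with Sylow $p$-subgroup $S$, the following are equivalent:
\begin{enumerate}
\item $G$ is a poco group.
\item Either $p>2$ and $S$ is cyclic, or $p=2$ and $S$ has sectional rank at most~$2$.
\end{enumerate}
\end{theorem}

It will follow from two statements on $p$-groups. In the second one, $S_Q$ is the simple functor whose value is $k$ at the conjugates of the subgroup $Q$, and zero elsewhere.

\begin{theorem}\label{positive}
Let $G$ be a $p$-group whose sections of order less than $|G|$ are poco groups. Then $G$ is a poco group, unless it is elementary abelian of order at least $3p$.
\end{theorem}

\begin{theorem}\label{negative}
Let $G$ be an elementary abelian $p$-group of order at least $3p$, and let $Y\leq G$ have order $p$. Then
$$\dim_k\Ext^{2n+1}(S_\un,S_Y)\geq 2^n\qquad\text{for all } n\geq0.$$
In particular $G$ is not a poco group.
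\end{theorem}

\npar{Earlier work.}
The proof in~\cite{bouc} treats four families of groups separately. For cyclic $p$-groups, it uses Samy Modeliar's periodic resolutions~\cite{samy} of the fixed point functors of all indecomposable modules. For $C_p\times C_p$ with $p$ odd, it uses a long exact sequence relating the self extensions of $S_\un$ over $G$ and over a maximal subgroup. The latter form an error term, and overcoming it takes a computation of $\Ext^1(S_\un,S_\un)$, and of all self extensions of $S_\un$ in the cyclic case. For elementary abelian $2$-groups, it shows that the self extensions of odd degree vanish, and obtains their Poincar\'e series. A last argument deals with $2$-groups of sectional rank~2. Bouc and Stancu~\cite{boucstancu} later split the long exact sequence for all $p$, by constructing a new inflation functor.

Two changes make these computations unnecessary.
\begin{itemize}
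\item We take extensions with values in $S_Y$ instead of $S_\un$. The error term is then zero, and one recurrence proves Theorem~\ref{negative} for all primes.
\item We exhibit $S_\un$, up to composition factors already under control, as both the kernel and the cokernel of a map between functors of polynomial growth. A single map does this for all $p$-groups which are not elementary abelian, cyclic or not. The groups $C_p$ and $C_2\times C_2$ then take a few lines each.
\end{itemize}

Several ingredients come from~\cite{bouc}, and are proved again here in the form we need: the reduction to sections of a Sylow subgroup (Sections 3 and 4 there), the functors $I$ and $J_Q$ and the splitting of the functor $R$ in Section~\ref{elemab} below (Propositions 8.7 and 10.1), and the reduction to $S_\un$ together with an induction through a subgroup of index~2 (Section~11). Our map $x:I\to I$ is modelled on the classical sequence $0\to k\to k[G/H]\to k[G/H]\to k\to 0$, familiar from the reduction of complexity to elementary abelian subgroups~\cite{alperinevens}. We do not revisit the finer results of \cite{bouc} and \cite{boucstancu} on the algebra $\Ext^*(S_\un,S_\un)$, since Theorem~\ref{main} does not need them.

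\npar{Plan.}
Sections~\ref{growth} to~\ref{reduction} contain generalities, and Section~\ref{proof} derives Theorem~\ref{main} from Theorems~\ref{positive} and~\ref{negative}. Section~\ref{functors} introduces the functors with which these two theorems are proved, in Sections~\ref{induction} and~\ref{elemab}. Besides standard facts on $p$-groups and finite dimensional algebras, the only result quoted without proof is Yoshida's theorem.

\section{Polynomial growth}\label{growth}

Let $\Lambda$ be a finite dimensional $k$-algebra. A $\Lambda$-module $M$ has {\em polynomial growth} if it has a projective resolution $P_*$ such that $\dim_kP_n$ is bounded by a polynomial in $n$. Put
$$\beta_n(M)=\dim_k\Ext^n_\Lambda(M,\Lambda/\rad\Lambda).$$
Every projective resolution satisfies $\beta_n(M)\leq\dim_k\Lambda\cdot\dim_kP_n$. The minimal one has at most $\beta_n(M)$ indecomposable summands in degree $n$, so it satisfies $\dim_kP_n\leq\dim_k\Lambda\cdot\beta_n(M)$. Thus $M$ has polynomial growth exactly when $\beta_n(M)$ is polynomially bounded.

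Write $u_n\sim v_n$ when $|u_n-v_n|$ is polynomially bounded. If the sequence $0\to M'\to M\to M''\to 0$ is exact, the long exact sequence of $\Ext$ groups gives
\begin{equation}\label{les}
\begin{array}{ll}
\beta_n(M)\sim\beta_n(M'')&\text{if $M'$ has polynomial growth,}\\
\beta_n(M)\sim\beta_n(M')&\text{if $M''$ has polynomial growth,}\\
\beta_{n+1}(M'')\sim\beta_n(M')&\text{if $M$ has polynomial growth.}
\end{array}
\end{equation}
So polynomial growth passes to direct summands, and from any two terms of a short exact sequence to the third. In particular a module has polynomial growth if its composition factors do.

\begin{notation}
For a simple module $T$, write $M\approx T$ if, in a composition series of $M$, one factor is isomorphic to $T$ and all the remaining factors have polynomial growth.
\end{notation}

\begin{lemma}\label{periodic}
Let $T$ be a simple module, and let $M$ and $N$ have polynomial growth. Then $T$ has polynomial growth in each of the following cases:
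\begin{enumerate}
\item $M\approx T$.
\item There is a morphism $f:M\to N$ with $\Ker f\approx T$ and $\Coker f\approx T$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the first two lines of (\ref{les}), $V\approx T$ implies $\beta_n(V)\sim\beta_n(T)$. This settles Case~1. In Case~2, the third line of (\ref{les}), used twice, gives
$$\beta_{n+2}(T)\sim\beta_{n+2}(\Coker f)\sim\beta_{n+1}(\Img f)\sim\beta_n(\Ker f)\sim\beta_n(T).$$
The differences $\beta_{n+2}(T)-\beta_n(T)$ are polynomially bounded, hence so is $\beta_n(T)$, by summation.
\end{proof}

\section{Cohomological Mackey functors}

\npar{Yoshida's theorem.}
Let $\comack(G)$ be the category of cohomological Mackey functors for $G$ over $k$, and $\per(G)$ the category of permutation $kG$-modules. The {\em fixed point functor} $FP_V$ of a $kG$-module $V$ has value $V^K$ at $K\leq G$. Its restrictions are inclusions and its transfers are relative traces.

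Yoshida's theorem (\cite[Theorem 4.3]{yoshida}, see also \cite[Section 16]{thevwebb}) identifies $\comack(G)$ with the category of contravariant $k$-linear functors from $\per(G)$ to finite dimensional vector spaces, in such a way that
$$M(K)=M(k[G/K])\qquad\text{and}\qquad FP_V=\Hom_{kG}(-,V).$$
This is the category of modules over $\End_{kG}\big(\bigoplus_{K\leq G}k[G/K]\big)$, so Section~\ref{growth} applies. By Yoneda's lemma
\begin{equation}\label{yoneda}
\Hom(FP_{k[G/K]},M)\cong M(K),
\end{equation}
and the projective objects are the direct summands of the functors $FP_P$, for $P$ in $\per(G)$.

\npar{Functors attached to a section.}
Let $(B,A)$ be a section of $G$. For a $k[B/A]$-module $W$, put $\widetilde W=kG\otimes_{kB}W$. For a $kG$-module $V$, the coinvariants $V_A$ and the invariants $V^A$ are $k[B/A]$-modules. These three operations preserve permutation modules. Hence we can define
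$$\begin{array}{ll}
\U=\U_{B,A}:\comack(B/A)\To\comack(G),&\quad(\U N)(P)=N(P_A),\\[.5ex]
\D=\D_{B,A}:\comack(G)\To\comack(B/A),&\quad(\D M)(W)=M(\widetilde W).
\end{array}$$
Both functors are exact, and Frobenius reciprocity gives
\begin{equation}\label{frobenius}
\U(FP_W)\cong FP_{\widetilde W},\qquad\D(FP_V)\cong FP_{V^A}.
\end{equation}

\begin{lemma}\label{transport}
\begin{enumerate}
\item The functors $\U$ and $\D$ preserve polynomial growth.
\item If $M(K)=0$ whenever $A\leq K\leq B$, then $\Ext^n(\U N,M)=0$ for all $n\geq0$ and all $N$ in $\comack(B/A)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By exactness and (\ref{frobenius}), $\U$ and $\D$ preserve projective resolutions. An exact functor multiplies dimensions by at most a constant, namely the largest dimension of the image of a simple object. This proves Assertion~1.

For Assertion~2, resolve $N$ by sums of functors $FP_{k[B/K]}$ with $A\leq K\leq B$. Applying $\U$ resolves $\U N$ by sums of the corresponding functors $FP_{k[G/K]}$. These have no nonzero morphism to $M$, by (\ref{yoneda}).
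\end{proof}

\section{Reduction to $p$-groups}\label{reduction}

\begin{proposition}\label{sylow}
Every section of a poco group is a poco group. If a Sylow $p$-subgroup $S$ of $G$ is a poco group, then so is $G$.
\end{proposition}

\begin{proof}
Let $(B,A)$ be a section of $G$. Since $kB$ is a direct summand of the $(kB,kB)$-bimodule $kG$, each $k[B/A]$-module $W$ is a direct summand of $(\widetilde W)_A$, naturally in $W$. So each $N$ in $\comack(B/A)$ is a direct summand of $\D\U N$. If $G$ is a poco group, then $\U N$ has polynomial growth, hence so do $\D\U N$ and $N$, by Lemma~\ref{transport}.

Now take $(B,A)=(S,\un)$. For $P$ in $\per(G)$, the natural maps
$$P\To kG\otimes_{kS}P\To P,\qquad v\mapsto\sum_{gS\in G/S}g\otimes g^{-1}v,\qquad g\otimes v\mapsto gv,$$
compose to the nonzero scalar $|G:S|$. So each $M$ in $\comack(G)$ is a direct summand of $\U\D M$, which has polynomial growth if $S$ is a poco group.
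\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}

A $p$-group with cyclic Frattini quotient is cyclic. Therefore Condition~2 says exactly that $S$ has no elementary abelian section of order at least $3p$.

If $G$ is a poco group, such a section is excluded by Proposition~\ref{sylow} and Theorem~\ref{negative}. Conversely, if $S$ has no such section, then Theorem~\ref{positive} shows, by induction on the order, that all the sections of $S$ are poco groups. In particular $S$ is a poco group, and so is $G$, by Proposition~\ref{sylow}.\qed

\section{Some cohomological functors for $p$-groups}\label{functors}

From now on $G$ is a $p$-group.

\npar{Simple functors.}\label{simple}
We recall the well known description of the simple functors~\cite{thevwebb}. As $kG$ is local, the kernel of the augmentation is the only maximal submodule of $k[G/Q]$. So $\End_{kG}(k[G/Q])$ is local with residue field $k$. An isomorphism $k[G/Q]\to k[G/K]$ sends the coset $Q$ to a $Q$-fixed vector of nonzero augmentation. This forces $Q$ to fix a point of $G/K$, so $Q$ and $K$, which have the same order, are conjugate.

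Thus the functors $FP_{k[G/Q]}$, for $Q$ up to conjugacy, are the distinct indecomposable projectives. Let $S_Q=S_Q^G$ be the simple top of $FP_{k[G/Q]}$. By (\ref{yoneda}),
\begin{center}
{\em the multiplicity of $S_Q$ as a composition factor of $M$ is $\dim_kM(Q)$.}
\end{center}
In particular $S_Q(K)$ is $k$ if $K$ is conjugate to $Q$, and zero otherwise, and these values characterize $S_Q$. The transfers of $FP_k$ from $\un$ to nontrivial subgroups vanish, so $S_\un$ is a subfunctor of $FP_k$.

\begin{lemma}\label{three}
\begin{enumerate}
\item If $Q\leq G$ and $B=N_G(Q)$, then $S_Q^G\cong\U_{B,\un}(S_Q^B)$.
\item If $Q\trianglelefteq G$, then $J_Q=\U_{G,Q}(S_\un^{G/Q})$ is the subfunctor of $FP_k$ whose value at $K$ is $k$ if $K\leq Q$, and zero otherwise.
\item If $|G:H|=p$, then $I=\U_{H,\un}(S_\un^H)$ is the subfunctor of $FP_{k[G/H]}$ whose value at $K$ is $k[G/H]^K$ if $K\cap H=\un$, and zero otherwise.
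\end{enumerate}
\end{lemma}

\begin{proof}
For $A\leq Q\leq B$, the definition of $\U$ shows that the dimension of $\U_{B,A}(S^{B/A}_{Q/A})(K)$ is the number of $B$-orbits isomorphic to $B/Q$ in $A\backslash G/K$.

1. Suppose that a point of $G/K$ has stabilizer $K'$ in $G$ and stabilizer $Q$ in $B$. Then $N_{K'}(Q)=Q$, so $K'=Q$, because $K'$ is a $p$-group. Hence the count is zero unless $K$ is conjugate to $Q$. For $K=Q$, the points with stabilizer $Q$ in $G$ form the single orbit $B/Q$.

2 and 3. Since $S_\un\subseteq FP_k$, exactness of $\U$ and (\ref{frobenius}) give $J_Q\subseteq FP_k$ and $I\subseteq FP_{k[G/H]}$, so only the dimensions need checking. The $G/Q$-set $G/QK$ is regular if and only if $K\leq Q$. The normal subgroup $H$ has no regular orbit on $G/K$ if $K\cap H\neq\un$. Otherwise it acts freely, with $|G:HK|=\dim_kk[G/H]^K$ orbits.
\end{proof}

\npar{The functor $I$ in coordinates.}\label{coordinates}
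Choose a generator $g$ of $G/H$ and put $x=g-1$, so that $k[G/H]=k[x]/(x^p)$. The nontrivial subgroups meeting $H$ trivially are the complements $X$ of $H$, which have order $p$. So the nonzero values of $I$ are
$$I(\un)=k[x]/(x^p),\qquad I(X)=kx^{p-1}.$$
The restriction $I(X)\to I(\un)$ is the inclusion. The transfer $I(\un)\to I(X)$ is multiplication by $1+g+\cdots+g^{p-1}=x^{p-1}$.

Multiplication by $x$ is an endomorphism of the $kG$-module $k[G/H]$, and it induces an endomorphism $x:I\to I$. The embedding $k\to k[G/H]$, $1\mapsto x^{p-1}$, makes $J_X$ a subfunctor of $I$ for each normal complement $X$. Its nonzero values are $J_X(\un)=J_X(X)=kx^{p-1}$.

\section{The inductive step: proof of Theorem~\ref{positive}}\label{induction}

The trivial group is a poco group, so assume $G\neq\un$. By Lemmas~\ref{transport} and~\ref{three} and the hypothesis on sections, the following functors have polynomial growth:
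\begin{itemize}
\item $S_Q$, for each non-normal subgroup $Q$;
\item $J_Q$, for each nontrivial normal subgroup $Q$;
\item $I$, for each choice of a subgroup $H$ of index $p$.
\end{itemize}
We first show that $S_\un$ has polynomial growth, by giving a morphism to which Case~2 of Lemma~\ref{periodic} applies. Composition factors are read off from dimensions, as in~\ref{simple}. There are three possibilities for $G$.

\medskip\noindent$\bullet$ {\em $G$ is not elementary abelian.} The central elements of order $p$ generate an elementary abelian, hence proper, subgroup. Choose $H$ of index $p$ containing it. A normal subgroup of order $p$ is central, so no complement of $H$ is normal. Consider
$$x:I\To I.$$
Its kernel and cokernel have dimension~1 at $\un$, and vanish at all other subgroups except the complements of $H$. So both are $\approx S_\un$.

\medskip\noindent$\bullet$ {\em $G\cong C_p$.} Take $H=\un$. The functor $I/J_G$ has polynomial growth. Its value is $k[x]/(x^{p-1})$ at $\un$, and zero at $G$. So the map
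$$x:I/J_G\To I/J_G$$
has kernel and cokernel isomorphic to $S_\un$.

\medskip\noindent$\bullet$ {\em $p=2$ and $G\cong C_2\times C_2$.} Let $H$, $X$, $Z$ be the subgroups of order~2. The sum of the inclusions
$$J_X\oplus J_Z\To I$$
is bijective at every nontrivial subgroup. At $\un$ it is a map of rank~1 between spaces of dimension~2. So its kernel and cokernel are isomorphic to $S_\un$.

\medskip
Thus $S_\un$ has polynomial growth. We deduce the same for every $S_Q$, by induction on $|Q|$. Only a nontrivial normal subgroup $Q$ needs attention. The composition factors of $J_Q$ are $S_Q$, once, and functors $S_K$ with $K<Q$. Hence $J_Q\approx S_Q$, and Case~1 of Lemma~\ref{periodic} applies. All simple functors now have polynomial growth, so $G$ is a poco group.\qed

\section{The case of elementary abelian $p$-groups: proof of Theorem~\ref{negative}}\label{elemab}

Let $H$ be a complement of $Y$ in $G$, and $q=|H|\geq3$. The $(p-1)q$ elements outside $H$ lie in $q$ subgroups of order $p$, so $H$ has $q$ complements. Choose one of them $Z\neq Y$, and put
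$$F=I/J_Z.$$
By~\ref{coordinates}, the nonzero values of $F$ are $F(\un)=k[x]/(x^{p-1})$ and $F(X)\cong k$, for the complements $X\neq Z$ of $H$. The restrictions $F(X)\to F(\un)$ are zero, and the transfers $F(\un)\to F(X)$ vanish on $xF(\un)$.

Let $R$ be the subfunctor of $F$ with $R(\un)=xF(\un)$ and $R(K)=F(K)$ for $K\neq\un$. In $R$, all restrictions and transfers between distinct subgroups are zero, so $R$ is a direct sum of functors each supported at one subgroup. Thus
\begin{equation}\label{split}
F/R\cong S_\un,\qquad R\cong L\oplus S_Y\oplus\bigoplus_{X\neq Y,Z}S_X,
\end{equation}
where $X$ runs through $q-2$ complements of $H$, and $L$ is supported at $\un$, with $\dim_kL(\un)=p-2$.

Now put
$$b_n(M)=\dim_k\Ext^n(M,S_Y),\qquad a_n=b_n(S_\un).$$
The functor $S_Y$ vanishes at the subgroups of $H$. It also vanishes at the subgroups containing a given complement $X\neq Y$. So Assertion~2 of Lemma~\ref{transport} gives, for all $n$,
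$$b_n(I)=0,\qquad b_n(J_X)=0\quad(X\neq Y),\qquad\text{hence}\quad b_n(F)=0.$$
The exact sequences
$$0\To R\To F\To S_\un\To0,\qquad 0\To S_\un\To J_X\To S_X\To0$$
therefore yield $a_{n+1}=b_n(R)$ for $n\geq0$, and $b_n(S_X)=a_{n-1}$ for $n\geq1$ and $X\neq Y$. With (\ref{split}), this gives $a_1\geq b_0(S_Y)=1$, and
$$a_{n+1}=b_n(L)+b_n(S_Y)+(q-2)\,a_{n-1}\qquad(n\geq1).$$

If $q\geq4$, then $a_{n+2}\geq2a_n$. If $q=3$, then $p=3$ and $L\cong S_\un$. In that case $a_{n+1}\geq a_n+a_{n-1}$ for $n\geq1$, so again $a_{n+2}\geq a_{n+1}+a_n\geq 2a_n$ for $n\geq1$. In both cases $a_{2n+1}\geq2^n$ for all $n\geq0$. Since $\beta_n(S_\un)\geq a_n$, the functor $S_\un$ does not have polynomial growth.\qed

\end{document}
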